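\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[Nice Heegaard Diagrams of Linear Size]
{Nice Heegaard Diagrams of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Heegaard diagram is called nice if every complementary face, apart from the one containing the basepoint, is a bigon or a quadrilateral. Such diagrams make the hat version of Heegaard Floer homology combinatorial, but the known estimates for the standard procedure that produces them are exponential. It is proved here that a closed oriented 3-manifold triangulated with $n$ tetrahedra has a nice diagram, with a single basepoint, whose genus and number of crossings are $O(n)$. The same holds for a knot in the 1-skeleton, with two basepoints. The bound is best possible for every manifold, up to a universal constant. It follows that $\HF$ and $\HFK$ with $\mathbb{Z}/2$ coefficients can be computed from a triangulation in time $2^{O(n)}$.
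\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Heegaard diagrams are the usual way of drawing a closed 3-manifold on a surface. They give presentations of the fundamental group, and they are the input for Heegaard Floer homology \cite{OS1} and knot Floer homology \cite{OS2}, \cite{R}. Whether these invariants can be read off from a particular diagram depends on the shapes of the regions into which its curves cut the surface.

All of our 3-manifolds are closed, connected and oriented. A diagram of such a manifold $Y$ consists of a Heegaard surface $\Sigma$ of genus $g$, a complete system of $g$ meridians for each of the two handlebodies, and a basepoint $z$ off the curves. We color the curves of one system black and those of the other gray, so that no color crosses itself. The crossings cut the curves into edges, and the curves cut $\Sigma$ into faces. The face containing $z$ is the {\it base face}, and we denote it by $Z$. A second point $w$ off the curves determines a knot in $Y$: join $z$ to $w$ in each handlebody by an unknotted arc that misses the meridian disks.

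\begin{defn}
A diagram is {\it nice} if every face other than $Z$ is a disk with two or four sides. The {\it size} of a diagram is its genus plus its number of crossings.
\end{defn}

A {\it generator} is a set of $g$ crossings with one on each curve. A diagram is {\it admissible} if every nonzero integer combination of faces other than $Z$ whose boundary is a sum of whole curves has coefficients of both signs. Nice diagrams owe their importance to the following result of Sarkar and Wang \cite{SW}.

\begin{thm}\label{thm:SW}
For an admissible nice diagram of $Y$, the group $\HF(Y;\mathbb{Z}/2)$ is the homology of the complex spanned by the generators, in which the coefficient of $\mathbf{y}$ in $\partial\mathbf{x}$ counts the empty embedded bigons and quadrilaterals from $\mathbf{x}$ to $\mathbf{y}$ that miss $z$. Counting only those that also miss $w$ gives $\HFK$ of the knot determined by $z$ and $w$, when that knot is null-homologous.
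\end{thm}

Sarkar and Wang also showed that every diagram can be made nice. Their procedure pushes fingers of gray curves through the offending faces, beginning with the faces farthest from $z$. The trouble is handed on to nearer faces, and later fingers have to follow earlier ones. The growth was studied by Hales, Karabash and Lock \cite{HKL}. The estimates obtained in this way are exponential in the size of the original diagram, and the number of generators can be exponential again in the number of crossings. This leaves the problem of how small a nice diagram can be.

Euler characteristic shows what has to be done. Suppose that all faces are disks, and let $p_i$ be the number with $i$ sides. The colors alternate around a face, so $p_i=0$ for odd $i$. If there are $N$ crossings, then
\begin{equation}
2p_2+4p_4+6p_6+\dots=4N, \qquad p_2+p_4+p_6+\dots=N+2-2g,
\end{equation}
and therefore
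\begin{equation}\label{eqn:Euler}
p_6+2p_8+3p_{10}+\dots=p_2+4g-4.
\end{equation}
Quadrilaterals do not appear in Equation \ref{eqn:Euler}, while faces with six or more sides cannot be avoided once $g\ge2$. In a nice diagram the whole left side must come from $Z$.

Several constructions give some control. Grid diagrams \cite{MOS} are nice diagrams for links in $S^3$ with many basepoints. They have quadratically many crossings and factorially many generators. The work closest to ours is that of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS1}, who obtain nice diagrams of arbitrary manifolds, again with many basepoints, from triple branched covers of grids. In \cite{OSS2} they obtain others from pants decompositions. Plamenevskaya \cite{P} adapted the finger moves to open books. Other ways of computing the invariants appear in \cite{LOT} and, for knots in $S^3$, in \cite{BL}. We know of no earlier linear bound for nice diagrams with any number of basepoints, and of no polynomial bound with one basepoint. Nor do we know of an earlier $2^{O(n)}$ algorithm for $\HF$ of a triangulated manifold.

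Our method comes from the work of Adams, Shinjo and Tanaka \cite{AST} on the faces of knot diagrams. To obtain faces of prescribed shapes, they leave the given diagram where it is and lay a trivial knot over it, either parallel to the old strands or in the form of a grid. The new strands cut up the faces, and a connected sum restores the knot type. For Heegaard diagrams the trivial object is the genus one diagram of $S^3$, and the connected sum is a stabilization. We lay down one such diagram for each face that needs repair, with its curves running parallel to the old ones. The repairs can all be made at once, and none of them creates a need for another.

In Section 2, we carry this out for diagrams whose curves are short and touch the base face on both sides. The number of crossings is multiplied by at most a constant.

In Section 3, we show that a triangulation with $n$ tetrahedra leads to a diagram of that kind with size $O(n)$. This gives the main result, Theorem \ref{thm:main}. In the other direction, we check that a diagram of size $s$ leads to a triangulation with $O(s+1)$ tetrahedra. So the smallest nice diagram of a manifold, its smallest diagram of any kind, and its smallest triangulation all have the same order of magnitude. We then deduce the bound on running time, and close with a few questions.

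A triangulation is a gluing of tetrahedra along their faces, and need not be simplicial unless we say so. All implied constants are absolute. They are large, and we make no claim that the resulting algorithm is practical.

\section{Eliminating Large Faces}

A face other than $Z$ will be called {\it large} if it is a disk with at least six sides. Sides and corners are counted from within the face, so one edge may supply two sides.

\begin{defn}
A diagram is {\it $L$-exposed} if the following hold.
\begin{enumerate}
\item Every face other than $Z$ is an open disk.
\item Every curve contains at most $L$ crossings.
\item Every curve borders $Z$ somewhere on its left and somewhere on its right.
\end{enumerate}
\end{defn}

Condition (3) gives admissibility by a familiar argument. That nice diagrams are admissible is shown in \cite{LMW}, but the following is all we need.

\begin{lemma}\label{lem:adm}
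A diagram satisfying condition (3) is admissible.
\end{lemma}

\begin{proof}
Take a nonzero combination of faces other than $Z$ whose boundary is a sum of whole curves. Some curve appears in the boundary with a coefficient $c\ne0$. The coefficients of the faces to the left and to the right of this curve differ by $c$ along each of its edges. At an edge with $Z$ on the right, the face on the left has coefficient $c$. At an edge with $Z$ on the left, the face on the right has coefficient $-c$.
\end{proof}

\begin{thm}\label{thm:overlay}
An $L$-exposed diagram with $N$ crossings can be converted into an admissible nice diagram with at most $16L^2N$ crossings. The conversion uses at most $N$ stabilizations, together with isotopies and handleslides that avoid $z$ and any prescribed second point $w$.
\end{thm}

\begin{proof}
Choose a point $p_R$ inside each large face $R$. There are $4N$ corners in all, so there are at most $N$ large faces. Orient each side of each face so that the face lies on its left.

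Given a side $e$ of a large face $R$, we define the {\it ray} of $e$, which has the same color as $e$. It runs from $p_R$ toward the terminal corner of $e$, and leaves $R$ by crossing the next side of $R$ close to that corner. It continues parallel to the curve containing $e$, keeping to the same side of that curve, and stops as soon as it has entered $Z$. By condition (3), this happens before it has gone all the way around.

For each large face, draw the rays of all of its gray sides and the ray of one of its black sides. Rays that follow the same side of the same curve travel in the same direction. Whenever a ray joins others, we place it farther from the curve than they are. Then a ray misses the curves of its own color, and two rays of the same color can meet only at a common starting point. We make the final segments in $Z$ so short that they meet nothing, and we keep all rays away from $z$ and $w$.

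Let us see how a face $R\ne Z$ with $2k$ sides is cut up. A ray passing through $R$ runs parallel to one side, from the preceding side to the following one. These rays cut off a border of quadrilaterals and leave a central $2k$-gon. If $R$ is not large, nothing more happens in $R$. If $R$ is large, there are also $k$ gray rays from $p_R$, one crossing each black side of the central polygon, and one black ray from $p_R$, which crosses a gray side. See the left of Figure \ref{fig:star}. On their way across the border, these rays divide quadrilaterals into quadrilaterals.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\foreach \a in {0,120,240}{
  \draw[ultra thick] ({\a+60}:2)--({\a+120}:2);
  \draw[ultra thick,gray!70] (\a:2)--({\a+60}:2);
}
\foreach \a in {90,210,330}{\draw[thick,dashed,gray] (0,0)--(\a:2.2);}
\draw[thick,dashed] (0,0)--(270:2.2);
\fill (0,0) circle (0.06);
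\node at (0.4,0.25) {$p_R$};
\draw[->,thick] (2.5,0)--(3.5,0);
\begin{scope}[xshift=6cm]
\foreach \a in {0,120,240}{
  \draw[ultra thick] ({\a+60}:2)--({\a+120}:2);
  \draw[ultra thick,gray!70] (\a:2)--({\a+60}:2);
}
\foreach \a in {90,210,330}{
  \draw[very thick,gray!70] ({\a+6}:2.2) .. controls ({\a+25}:0.7)
  and ({\a+95}:0.7) .. ({\a+114}:2.2);
}
\draw[very thick] (270:0.25)--(270:2.2);
\draw[densely dotted,thick] (0,0) circle (0.25);
\node at (0.95,0.6) {$b_R$};
\node at (0.35,-1.3) {$a_R$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The central polygon of a hexagonal face, with its rays and then with its new curves. The dotted circle is one foot of the tube.}\label{fig:star}
\end{figure}

Now we turn the rays into curves. For each large face $R$, remove small disks around the two ends of its black ray, and attach a tube so that the surface remains oriented. One foot of the tube is at $p_R$ and the other is in $Z$. The new black curve $a_R$ consists of the black ray and an arc running along the tube. The new gray curve $b_R$ is the boundary of a thin neighborhood of the union of the disk at $p_R$ and the gray rays of $R$. Curves of the same color are still disjoint.

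We claim that the manifold and the knot have not changed. Retracting its fingers along the gray rays isotopes $b_R$ to a meridian of its tube. This meridian crosses $a_R$ once and meets no other curve. Slide the gray arcs that cross $a_R$ over the meridian, one at a time, starting with the one nearest to $p_R$ along the ray. Then $a_R$ and the meridian form a standard cancelling pair. Removing all of these pairs returns the original diagram, up to isotopy. Everything takes place near the rays and the tubes, and so avoids $z$ and $w$.

Next we list the faces. What remains of $Z$ is connected. The black curves cut each finger of $b_R$ into quadrilaterals, with one bigon at the tip. The part inside $b_R$ from which the fingers emerge is joined to $Z$ through the tube, so it belongs to the new base face. Every other face is one of the pieces into which the rays cut an old face $R\ne Z$, with any corner between two gray rays at $p_R$ rounded off.

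Of these pieces, only those in the central polygon of a large face remain to be checked. The gray rays divide that polygon into $k$ sectors. A sector is bounded by an arc of $b_R$, part of a black side, a gray side, and part of another black side. It is therefore a quadrilateral. The curve $a_R$ crosses one sector from $b_R$ to the opposite gray side, and divides it into two quadrilaterals. Hence the new diagram is nice.

At most one ray starts at each edge along a given side of a given curve. By condition (2), at most $L$ rays follow that side. Near an old crossing there are thus at most $2L+1$ black strands and $4L+1$ gray strands, which make at most $15L^2$ crossings. The only other crossings are those of $a_R$ with $b_R$ next to the points $p_R$. The total is at most $16L^2N$.

Finally, the old curves still border the base face on both sides. The curve $a_R$ does so along its tube. The curve $b_R$ has the base face on its inside near $p_R$, and on its outside at the tips of its fingers. By Lemma \ref{lem:adm}, the diagram is admissible.
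\end{proof}

\section{Diagrams of Linear Size}

To find short curves, we need a triangulation with few tetrahedra at each vertex. That vertex links can be bounded is known \cite{CT}. Husz\'ar and Maria \cite{HM} bound the valences of edges, while also controlling treewidth, at the price of a polylogarithmic factor in the number of tetrahedra. We need to lose only a constant factor, and we include a proof. The {\it degree} of a vertex is the number of edges containing it. The first lemma is a variant of Kotzig's theorem on light edges.

\begin{lemma}\label{lem:edge}
Let $S$ be a simplicial 2-sphere with more than four vertices, all of degree at most $18$. Then some edge of $S$ can be contracted to give a simplicial 2-sphere whose degrees are again at most $18$.
\end{lemma}

\begin{proof}
If every 3-cycle through an edge $uv$ bounds a triangle, then contracting $uv$ gives a simplicial sphere. The new vertex has degree $\deg u+\deg v-4$, and no other degree goes up.

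Among the disks in $S$ that are bounded by a 3-cycle and have an interior vertex, choose a disk $D$ with the fewest interior vertices. Call this number $m$. Such disks exist, since we may take the complement of a triangle. A 3-cycle through an interior vertex of $D$ bounds a subdisk with fewer interior vertices, and so it bounds a triangle. Thus every edge at an interior vertex can be contracted. If some interior vertex has degree at most $4$, any edge at that vertex will do.

Otherwise, all interior vertices have degree at least $5$. The disk $D$ has $2m+1$ triangles, and at least three of their corners lie on $\partial D$. So the degrees of the interior vertices add up to at most $6m$. If $s$ of them have degree at most $11$, then $5s+12(m-s)\le6m$, which gives $s\ge6m/7$. If no two of these $s$ vertices were adjacent, we would have $30m/7\le5s\le2m+1$, which is false for $m\ge1$. So two of them are adjacent, and contracting the edge between them produces a vertex of degree at most $18$.
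\end{proof}

\begin{lemma}\label{lem:ball}
A simplicial 2-sphere $S$ with $k$ vertices, all of degree at most $18$, bounds a simplicial 3-ball with at most $40k$ tetrahedra and all degrees at most $75$. Every simplex of the ball that is not in $S$ has an interior vertex.
\end{lemma}

\begin{proof}
We fill the ball from the outside in. The part not yet filled will always be a ball, whose boundary we call the {\it front}. A step consists of choosing a disk $E$ in the front and attaching the cone over $E$ from a new vertex. The vertices inside $E$ gain one edge and leave the front. The vertices of $\partial E$ gain one edge and stay, and we say that they are {\it hit}.

There are two kinds of steps. In a {\it contraction}, $E$ is the union of the stars of the endpoints of an edge given by Lemma \ref{lem:edge}, and the effect on the front is to contract that edge. In a {\it renewal}, $E$ is the star of one vertex, and the effect is to replace that vertex by a new one. In either case the degrees within the front stay at most $18$. A step adds at most $20$ tetrahedra, hits at most $18$ vertices, and creates a vertex of degree at most $20$.

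When a vertex has been hit $36$ times, it joins a queue. If the queue is not empty, we renew the vertex at its head. If it is empty, we make a contraction, unless the front has only four vertices, in which case we cone off the front and stop.

After $c$ contractions and $r$ renewals, there have been at least $36r$ hits and at most $18(c+r)$. So $r\le c\le k-4$. The process therefore stops, and it uses at most $40k$ tetrahedra.

While a vertex $v$ waits in the queue, only renewals occur, and $v$ is hit only when a neighbor is renewed. The replacement for that neighbor can join the queue only behind $v$. So $v$ is hit at most $18$ more times. Consequently no degree exceeds $20+36+18+1=75$. Each new simplex contains the new vertex of its step, so the complex is simplicial and the last assertion holds.
\end{proof}

The {\it dual graph} of a triangulation has a vertex at the center of each tetrahedron and an edge through each triangle. The next lemma lets us carry a knot along.

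\begin{lemma}\label{lem:dual}
A knot $K$ in the 1-skeleton of a simplicial triangulation is isotopic to a simple cycle in the dual graph of the barycentric subdivision.
\end{lemma}

\begin{proof}
After subdividing, a tetrahedron that meets $K$ does so in a single vertex or a single edge. Let $e_1,\dots,e_r$ be the edges of $K$ in cyclic order, and let $v_i=e_i\cap e_{i+1}$. Among the tetrahedra at $v_i$, take a shortest dual path from one containing $e_i$ to one containing $e_{i+1}$. Its intermediate tetrahedra meet $K$ only in $v_i$. Join the end of each path to the start of the next by going part of the way around the edge of $K$ that they share. No tetrahedron is repeated.

Each tetrahedron used meets the boundary torus of a regular neighborhood of $K$ in a disk, and each triangle crossed meets it in an arc. So the cycle can be isotoped onto this torus. There it is a simple closed curve running once along $K$, and such a curve is isotopic to $K$.
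\end{proof}

\begin{thm}\label{thm:bounded}
If $Y$ has a triangulation with $n$ tetrahedra, then it has a simplicial triangulation with $O(n)$ tetrahedra and bounded degrees. Given a knot in the 1-skeleton of the first triangulation, we can arrange that it is isotopic to a simple cycle in the dual graph of the second.
\end{thm}

\begin{proof}
Two barycentric subdivisions make the triangulation simplicial. By Lemma \ref{lem:dual}, a third lets us move the knot into the dual graph. Pass to the dual cell decomposition. Each of its vertices lies on four 3-cells, and on three edges and three polygons of each of these.

Triangulate every polygon by a zigzag of diagonals, so that at most two of its diagonals meet at any vertex. Two distinct tetrahedra with two edges in common share a triangle. It follows that two nonconsecutive vertices of a polygon lie on no other common polygon or edge, and that no three vertices lie on two polygons. So the resulting 2-complex is simplicial.

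The boundary of each 3-cell is now a simplicial sphere with degrees at most $9$. Fill these spheres by Lemma \ref{lem:ball}. They have $O(n)$ vertices in total, so we obtain a simplicial triangulation with $O(n)$ tetrahedra and degrees at most $4\cdot75$. The knot lies in its 1-skeleton, and one more application of Lemma \ref{lem:dual} finishes the proof.
\end{proof}

To obtain a diagram from a triangulation, one discards the curves belonging to two spanning trees. We choose the trees so that the base face comes close to everything.

\begin{thm}\label{thm:exposed}
There is a constant $L$ such that every manifold $Y$ triangulated with $n$ tetrahedra has an $L$-exposed diagram of size $O(n)$. Given a knot in the 1-skeleton, the diagram can be chosen with a second point $w$ that determines this knot.
\end{thm}

\begin{proof}
Let $\T$ be the triangulation from Theorem \ref{thm:bounded}, and let $\T'$ be its barycentric subdivision. The barycenters of the tetrahedra of $\T$ will be called {\it centers}. Each tetrahedron of $\T'$ contains exactly one center.

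Let $\Sigma$ be the boundary of a regular neighborhood of the 1-skeleton of $\T'$. Each edge of $\T'$ is encircled by a gray curve on $\Sigma$, and each triangle meets $\Sigma$ in a black curve. Every curve has a bounded number of crossings. The faces are hexagons $h(v,t)$, one for each vertex $v$ of each tetrahedron $t$. The hexagons $h(u,t)$ and $h(v,t)$ are adjacent across the gray curve of the edge $uv$. If $t$ and $t'$ share a triangle containing $v$, then $h(v,t)$ and $h(v,t')$ are adjacent across the black curve of that triangle. We obtain a Heegaard diagram of size $O(n)$ by deleting the gray curves of a spanning tree of the 1-skeleton and the black curves of a spanning tree of the dual graph.

Fix a spanning tree $\Gamma$ of the dual graph of $\T$. We may regard $\Gamma$ as a subcomplex of $\T'$, made of edges that join centers to barycenters of triangles. For the tree in the 1-skeleton, take $\Gamma$ and add one edge from each remaining vertex of $\T'$ to a center. For the tree in the dual graph, first join the $24$ small tetrahedra inside each tetrahedron of $\T$ by a tree. Then, in each triangle of $\T$ crossed by $\Gamma$, use one of the six small triangles.

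After the deletions, all of the hexagons $h(c,t)$ with $c$ a center lie in one face. Those with the same $c$ are joined across deleted black curves. Suppose that $\Gamma$ passes from $c$ to $c'$ through the barycenter $f$ of a triangle. Let $t$ and $t'$ be the tetrahedra on the two sides of the chosen small triangle. Then the sequence
\[
h(c,t),\quad h(f,t),\quad h(f,t'),\quad h(c',t')
\]
crosses only deleted curves. We take this face to be $Z$.

Every edge of the tree in the 1-skeleton ends at a center. Hence every hexagon next to a deleted gray curve lies in $Z$. This has two consequences. First, for every vertex $v$, some hexagon $h(v,t)$ lies in $Z$. Second, any other face consists of hexagons $h(v,t)$ with a fixed $v$, glued along black sides in the pattern of a subtree of the dual tree. So it is an open disk, and conditions (1) and (2) hold.

If a knot is given, it is a cycle in the dual graph of $\T$. Choose $\Gamma$ to contain all but one of its edges. Let the remaining edge pass from $c$ to $c'$ through $f$, and use $fc$ as the tree edge at $f$. The only edge of the knot in $\T'$ that is not in the tree is then $fc'$. Pick a tetrahedron $t$ containing $fc'$, and put $z$ in $h(c',t)$ and $w$ in $h(f,t)$. One of the two arcs from $z$ to $w$ simply crosses the gray curve of $fc'$. The other follows the tree from $c'$ to $f$. So $z$ and $w$ determine the given knot.

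It remains to arrange condition (3), by finger moves that avoid $z$ and $w$. For a vertex $v$, the hexagons $h(v,t)$ form a planar surface $P_v$. It has a bounded number of hexagons, at least one of which is in $Z$. Each side of a gray curve faces some $P_v$. Choose a tree of adjacencies among the hexagons of $P_v$, rooted at a hexagon in $Z$. Consider the surviving gray curves on $\partial P_v$ that do not yet border $Z$ on that side. From each of them, draw an arc that follows the tree until it first enters $Z$. These arcs can be drawn disjointly, and they cross only black curves. Push the gray curves along them.

Similarly, each side of a black curve faces the surface formed by the four hexagons of a tetrahedron $t$. Three of the four triangles of $t$ contain its center, and their curves already border $Z$ on that side. If the fourth curve survives and does not, push it across gray arcs within this surface until it first enters $Z$. The surface contains a bounded number of gray arcs, and we need cross each at most once.

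Each finger cuts disk faces into disks and removes only a small bigon from $Z$. So condition (1) is preserved, and $Z$ still borders every side that it bordered before. Each hexagon is visited by a bounded number of fingers, so each curve gains a bounded number of crossings. All three conditions now hold for an absolute constant $L$.
\end{proof}

\begin{thm}\label{thm:main}
Every closed, connected, oriented 3-manifold triangulated with $n$ tetrahedra has an admissible nice diagram of size $O(n)$. For any knot in the 1-skeleton, there is such a diagram with a second point $w$ that determines the knot.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:overlay} to the diagram given by Theorem \ref{thm:exposed}.
\end{proof}

A knot in $S^3$ with a diagram of $c\ge1$ crossings lies in the 1-skeleton of a triangulation with $O(c)$ tetrahedra \cite{HLP}. It therefore has a nice diagram of size $O(c)$ with just two basepoints.

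The next statement, whose first half is standard, shows that Theorem \ref{thm:main} cannot be improved for any manifold by more than a constant factor.

\begin{thm}\label{thm:converse}
A manifold with a diagram of size $s$ has a triangulation with $O(s+1)$ tetrahedra. In particular, it has an admissible nice diagram of size $O(s+1)$.
\end{thm}

\begin{proof}
By Euler characteristic, we can add $O(s+1)$ vertices and arcs to the curves so as to obtain a cell decomposition of $\Sigma$ with $O(s+1)$ cells. Attach the meridian disks. What remains of the manifold is two balls. Each edge occurs at most three times in the boundaries of the 2-cells, so coning each 2-cell from an interior point gives $O(s+1)$ triangles. Coning each ball from an interior point gives twice as many tetrahedra. Now apply Theorem \ref{thm:main}.
\end{proof}

We conclude with the application to Floer homology.

\begin{thm}\label{thm:time}
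Given a triangulation of $Y$ with $n$ tetrahedra, $\HF(Y;\mathbb{Z}/2)$ can be computed in time $2^{O(n)}$. The same is true of $\HFK(Y,K;\mathbb{Z}/2)$ for a null-homologous knot $K$ in the 1-skeleton.
\end{thm}

\begin{proof}
Every step in the proof of Theorem \ref{thm:main} can be carried out in polynomial time. Let the resulting diagram have $N=O(n)$ crossings. It has at most $2N+1$ faces. A generator is a set of crossings, and an embedded bigon or quadrilateral is a union of faces. So there are $2^{O(n)}$ generators and $2^{O(n)}$ sets of faces. For two generators and a set of faces, one can check in polynomial time whether the set is an empty embedded bigon or quadrilateral from the first generator to the second, and whether it contains $z$ or $w$. By Theorem \ref{thm:SW}, this produces the matrix of the differential. Gaussian elimination gives the homology in time polynomial in the size of that matrix.
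\end{proof}

Note that the number of generators must be exponential in $n$ for some manifolds. The connected sum of $k$ copies of $\mathbb{RP}^3$ has a triangulation with $O(k)$ tetrahedra, and its $\HF$ has dimension $2^k$.

\medskip

{\bf Questions:}

\begin{enumerate}

\item Theorem \ref{thm:overlay} raises the genus. Can every diagram be made nice by isotopies and handleslides alone, with only a polynomial increase in the number of crossings?

\item How small can the constant in Theorem \ref{thm:main} be made? Most of ours comes from repeated subdivision, and one might hope to find exposed diagrams more directly.

\item Can the minus version of Heegaard Floer homology also be computed from a triangulation in time $2^{O(n)}$?

\end{enumerate}

\end{document}
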